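\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Critical time and duration of the anomalous response in a model of vibrated granular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of the compaction rate to a jump in the tapping intensity is studied in the lattice model for which Brey and Prados predicted a crossover from ``normal'' to ``anomalous'' behaviour. For weak tapping, it is proved that the response changes sign exactly once. The critical time for a jump from $\alpha$ to $\alpha'$ is asymptotically $1/(2\alpha\alpha')$, whatever the initial packing within a wide class. The derivation rests on a closed equation with memory for the density, obtained with rigorous error bounds and without any closure hypothesis. This equation also determines how long the anomalous response lasts.
\end{abstract}

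\maketitle

\section{Introduction}
\label{s1}

A loose granular packing compacts slowly under tapping, and it does so faster when the taps are stronger \cite{Kn95,No98}. Its reaction to a sudden change of intensity can be the reverse. Josserand {\em et al.}\ \cite{Jo00} observed that weakening the taps speeds up compaction for a while, and that strengthening them dilates the packing. Similar short-term memory has been found in several models \cite{Ni99,He00,Ba01,Ta01}.

Brey and Prados \cite{BP01,BP02} explained this effect by means of a gain-loss equation for the density. From plausible assumptions about its terms, they argued that the jump in the compaction rate has the sign of the jump in intensity at early times (normal response) and the opposite sign at late times (anomalous response). Hence there is at least one critical time $t_c$. Their equation is not closed, so the argument gives neither the number of sign changes nor their position. For the lattice model of Refs.~\cite{BPS99,BPS00}, they located $t_c$ by simulation at one intensity. To our knowledge, no analytical determination has been given since.

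Here the problem is solved for that model in the weak tapping regime, for which the model was derived. We prove that, for a jump of the intensity from $\alpha$ to $\alpha'$, there is exactly one critical time, and that
\begin{equation}
\label{1.1}
t_c=\frac{1}{2\alpha\alpha'}\left[1+O(\alpha'^{\,1/4})\right].
\end{equation}
The jump need not be infinitesimal, and linear response corresponds to $\alpha'=\alpha$. We also obtain a closed equation for the density under an arbitrary weak tapping program, up to times of the order of $t_c$, and from it the response at a finite delay after the jump.

The main difficulty is that the interval method \cite{bA90}, which solves simpler coalescence processes, does not close for this model. Moreover, an asymptotic law for the density is not enough. Locating $t_c$ requires its first time derivative, and proving uniqueness requires the second. Both will be controlled through bounds on the correlations between holes.

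Section \ref{s2} presents the model and two sets of exact equations. The correlation bounds are proved in Sec.~\ref{s3} and used in Sec.~\ref{s4} to close the equation for the density. The critical time and the duration of the memory are the subjects of Secs.~\ref{s5} and \ref{s6}. In Sec.~\ref{s7} the results are compared with earlier work and their limits are stated.

\section{Evolution of the holes in weak tapping processes}
\label{s2}

Each site $i$ of an infinite chain holds a particle, $\eta_i=0$, or a hole, $\eta_i=1$, and no two holes are adjacent. The continuous time $t$ is measured in taps, and the transition rates are \cite{BP01}
\begin{equation}
\label{2.1}
\begin{array}{llll}
100\to010,\ \ 001\to010: & \alpha/2, & & \\
101\to010: & \alpha/2, &\qquad 101\to100,\ \ 101\to001: & \alpha/4,\\
00100\to01010: & \alpha^2/2, &\qquad 01000\to01010,\ \ 00010\to01010: & \alpha^2/4.
\end{array}
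\end{equation}
Being bounded and of finite range, they define a Markov process on the whole chain \cite{Li85}. The intensity may be any piecewise constant function of time with $0<\alpha\le\epsilon\le1$. We use the scaled time $\tau=\int_0^t\alpha\,dt$, and a dot denotes $d/d\tau$.

On this scale, the first two lines of Eq.~(\ref{2.1}) are equivalent to the following rule. Every hole hops to each side at rate $1/2$. If it lands next to another hole, one of the two, chosen at random, is replaced by a particle. The last line describes the splitting of a hole, at a rate of order $\alpha$.

Let $n=1-\rho$ be the density of holes, and $x_{101}$, $x_{00100}$, etc.\ the concentrations of the indicated patterns. Then
\begin{equation}
\label{2.2}
\dot n=-\mu_1+\alpha\mu_2,\qquad \mu_1=x_{101},\qquad
\mu_2=\tfrac12x_{00100}+\tfrac14(x_{01000}+x_{00010}).
\end{equation}
The compaction rate is $r=d\rho/dt=\alpha(\mu_1-\alpha\mu_2)$. If the intensity is held at $\alpha$ until $t_w$ and then switched to $\alpha'$, this rate jumps by
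\begin{equation}
\label{2.3}
\Delta r=(\alpha'-\alpha)\Lambda(t_w),\qquad \Lambda=\mu_1-(\alpha+\alpha')\mu_2 .
\end{equation}
The response is normal for $\Lambda>0$ and anomalous for $\Lambda<0$. For $\alpha'=\alpha$, $\Lambda$ is the function $\lambda$ of Ref.~\cite{BP01}.

Call a maximal string of $k\ge1$ particles a cluster, and let $p_k$ be the concentration of such clusters. Let $q_k$ be the concentration of ends of $k$-clusters at which the cluster on the other side of the hole has size one. Counting gives
\begin{equation}
\label{2.4}
\sum_kp_k=n,\quad \sum_kq_k=2p_1,\quad q_k\le2p_k,\quad \mu_1=p_1,\quad
0\le n-\mu_2=\tfrac32p_1+\tfrac12p_2-\tfrac14q_1 .
\end{equation}
The initial state is assumed to be translation invariant and to satisfy
\begin{equation}
\label{2.5}
p_1(0)>0,\qquad \sum_kkp_k(0)=1-n(0),\qquad \sum_kk^2p_k(0)<\infty .
\end{equation}
This includes the loosest packing $\cdots0101\cdots$ with a random origin, used in Ref.~\cite{BP01}, and the steady state of any fixed positive intensity. Since $\dot n\ge-n$, the density $n$ never vanishes.

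Throughout, $C$ and the constants in $O(\cdot)$ may depend on the initial state, on the order of the correlation or kernel considered, and on the fixed numbers $A$ and $b$ introduced below. They never depend on $\epsilon$, on the tapping program or on time.

The first exact equation concerns the clusters. A hop moves a particle from one cluster to the next, so each size performs a random walk with unit rate in each direction. When a cluster of size one disappears, each neighbouring cluster may grow by two, at rate $1/4$, in addition to its ordinary steps. A splitting creates a cluster of size one. It shortens both adjacent clusters by one if it is symmetric, and one of them by two otherwise. Thus, for any $\phi$ with $\phi(0)=0$ and bounded increments,
\begin{equation}
\label{2.6}
\frac{d}{d\tau}\sum_k\phi(k)p_k=\sum_kp_k\Delta\phi(k)+J_\tau[\phi],\qquad
J_\tau[\phi]=\alpha\mu_2\phi(1)+R_\tau[\phi],
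\end{equation}
where $\Delta\phi(k)=\phi(k+1)+\phi(k-1)-2\phi(k)$ and
\begin{align}
R_\tau[\phi]={}&\frac14\sum_{k\ge1}q_k[\phi(k+2)-\phi(k)]
+\alpha\sum_{k\ge2}\left(p_k-\frac{q_k}{2}\right)[\phi(k-1)-\phi(k)]\nonumber\\
&+\frac\alpha2\sum_{k\ge3}p_k[\phi(k-2)-\phi(k)].
\label{2.7}
\end{align}
For finitely supported $\phi$ this is the master equation. The general case follows by dominated convergence, because $\sum kp_k\le1$. Direct substitution gives
\begin{equation}
\label{2.8}
J_\tau[\phi]=-\dot n\qquad\text{for }\phi(k)=k .
\end{equation}
The terms $q_k$ prevent Eq.~(\ref{2.6}) from being closed.

The second set of equations concerns the correlations. For sites $y=(y_1<\dots<y_j)$, let $c_j(y)=\langle\eta_{y_1}\cdots\eta_{y_j}\rangle$ and $k_i=y_{i+1}-y_i-1$. We call $y$ admissible if all $k_i\ge1$, and functions of $y$ are set to zero otherwise. For admissible $y$,
\begin{equation}
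\label{2.9}
\dot c_j={\cal D}c_j-K_j+\alpha Q_j,\qquad
{\cal D}f(y)=\frac12\sum_{i,\pm}[f(y\pm e_i)-f(y)],
\end{equation}
with $e_i$ the unit vectors. The operator ${\cal D}$ generates $j$ independent walks, killed when two become adjacent. The term
\begin{equation}
\label{2.10}
K_j(y)=\frac12\sum_ic_{j+1}\big((y\setminus y_i)\cup\{y_i-1,y_i+1\}\big)
+\frac14\sum_{i,\pm:\ y_i\pm2\notin y}c_{j+1}\big(y\cup\{y_i\pm2\}\big)\ge0
\end{equation}
accounts for holes removed on arriving at $y_i$, and for holes at $y_i$ removed by the arrival of a neighbour not in $y$.

Only the structure of the splitting term $Q_j$ is needed. It is a combination, with bounded coefficients, of at most $Cj$ averages
\begin{equation}
\label{2.11}
\Big\langle(1-\eta_z)(1-\eta_{z'})\prod_{l\in y'}\eta_l\Big\rangle .
\end{equation}
Here $y'$ contains the hole that splits, and $z,z'$ are the two sites, within distance three of it, that must hold particles. The set $y'$ is of one of two kinds. A {\em shifted} set is obtained by moving one point of $y$ by at most two sites, possibly zero, without changing the order. A {\em merged} set is obtained, when $k_i=1$, by replacing $y_i,y_{i+1}$ with one point of $[y_i,y_{i+1}]$. The average (\ref{2.11}) lies between zero and the correlation of $y'$. It is also a signed sum of the correlations of $y'$ with at most two points added.

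\section{Bounds on the correlations between holes}
\label{s3}

Define a time scale, an envelope of the hole density and a weight by
\begin{equation}
\label{3.1}
u(\tau)=\min(1+\tau,\epsilon^{-1}),\qquad
m(\tau)=\max_{\tau'\le\tau}\,n(\tau')\,e^{-\int_{\tau'}^\tau ds/u(s)},
\end{equation}
\begin{equation}
\label{3.2}
w(y)=\prod_{i=1}^{j-1}\chi(k_i),\qquad \chi(k)=\frac{\min(k,\sqrt u)}{u}.
\end{equation}
We shall prove that, at all times and for any tapping program,
\begin{equation}
\label{3.3}
c_j\le C\,m\,w,\qquad n\le m\le Cu^{-1/2},
\end{equation}
and that, at constant intensity,
\begin{equation}
\label{3.4}
|\dot c_j|\le Cu^{-5/6}\,w .
\end{equation}

Write $V_i=w/\chi(k_i)$, and note that $V_i\le uw$ and $\epsilon u\le1$. The weight of a shifted set is at most $9w(y)$, and that of a merged set is at most $9V_i(y)$. Adding a point within distance three of an existing one multiplies the weight by at most $2/u$. Finally, for $u\ge2$ and earlier times in $[\tau-u/2,\tau]$, the values of $m$, $w$, $V_i$ and $1/u$ exceed those at $\tau$ by at most a constant factor.

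Some properties of $G_s=e^{s{\cal D}}$ are also needed. For nondecreasing functions $\phi_i$ with $\phi_i(0)=0$,
\begin{equation}
\label{3.5}
{\cal D}\prod_i\phi_i(k_i)\le\sum_i\Delta\phi_i(k_i)\prod_{l\ne i}\phi_l(k_l).
\end{equation}
Indeed, a step of an inner point increases one gap and decreases the next. The cross terms that it produces are minus products of nonnegative increments.

We apply Eq.~(\ref{3.5}) with three choices. First, all $\phi_i=\chi$, which is concave. Second, one of the factors is replaced by ${\bf 1}_{k\ge1}$, whose Laplacian is $-\delta_{k,1}$. Third, all $\phi_i=S_s$, where $S_s(k)\le C\min(1,k/\sqrt s)$ is the probability that the walk generated by $\Delta$ and started at $k$ avoids $0$ up to time $s$. The last product is a supersolution of $\partial_sf={\cal D}f$. The three choices give, respectively,
\begin{equation}
\label{3.6}
G_sw\le w,\qquad \int_0^\infty ds\,G_s[\delta_{k_i,1}V_i]\le V_i,\qquad
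G_s1\le C\prod_i\min(1,k_i/\sqrt s).
\end{equation}

The first bound in Eq.~(\ref{3.3}) is proved by induction on $j$, the case $j=1$ being immediate. Let $B$ be the supremum of $c_j/(mw)$ over all $y$ and over a finite time interval starting at zero. It is finite. Take a small $\delta\le1/4$, and put $a_1=\delta u$, $a_2=\delta^2u$ and $a=a_1+a_2$. If $a_2<1$, then $c_j\le n\le\delta^{-2(j-1)}mw$. Otherwise, we integrate Eq.~(\ref{2.9}) from $\tau-a$ and drop $K_j$. By Eq.~(\ref{3.6}), the shifted terms contribute at most $C\epsilon aBmw$. By the induction hypothesis, the merged terms contribute at most $C\epsilon m\sum_iV_i$. Therefore
\begin{equation}
\label{3.7}
c_j(\tau)\le(G_{a_1}1)\,\sup_y\,[G_{a_2}c_j(\tau-a)](y)+C(\delta B+1)\,mw .
\end{equation}

The kernel of $G_{a_2}$ is bounded by that of $j$ free walks. For each walk, the probability of a displacement $l$ is at most $Ca_2^{-1/2}(1+l^2/a_2)^{-1}$. Divide the chain into blocks of $L=\lceil\sqrt{a_2}\,\rceil$ sites, and let $N$ be the number of holes in a block at time $\tau-a$. The H\"older and Minkowski inequalities, with translation invariance, bound the supremum in Eq.~(\ref{3.7}) by $Ca_2^{-j/2}\langle N^j\rangle$. Since $N^j\le C[N+\binom Nj]$,
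\begin{equation}
\label{3.8}
\langle N^j\rangle\le CmL+CBmL^j(L/u)^{j-1}.
\end{equation}
In addition, $G_{a_1}1\le Cw\,(u/\sqrt{a_1})^{j-1}$. Combining these estimates,
\begin{equation}
\label{3.9}
B\le C\delta^{-2(j-1)}+C\left[\delta^{(j-1)/2}+\delta\right]B,
\end{equation}
with $C$ independent of $\delta$. A small fixed $\delta$ now bounds $B$ independently of the time interval.

For the second bound in Eq.~(\ref{3.3}), let $N$ count the holes in $L=\lceil2/n\rceil$ consecutive sites. Jensen's inequality and the bound on $c_2$ give
\[
2\le nL(nL-1)\le\langle N(N-1)\rangle\le CmL^3/u,
\]
that is, $n^3\le Cm/u$. Let $B'$ be the maximum of $n\sqrt u$ over a finite time interval starting at zero. As $\dot u\le1$, the definition of $m$ implies $m\le B'/\sqrt u$ there. Hence $B'^3\le CB'$, which completes the proof of Eq.~(\ref{3.3}).

We turn to Eq.~(\ref{3.4}). Inserting Eq.~(\ref{3.3}) in Eq.~(\ref{2.9}) gives the weaker estimate $|\dot c_j|\le Cu^{-1/2}w$ for every $j$, which suffices for $u\le8$. For $j=1$, Eq.~(\ref{2.2}) gives $|\dot n|\le Cu^{-3/2}$. We again use induction on $j$. At constant $\alpha$, $\dot c_j$ obeys Eq.~(\ref{2.9}) with source $\dot\Sigma$, where $\Sigma=-K_j+\alpha Q_j$. Integrating this equation, and averaging the starting time over $[\tau-a,\tau]$ with $a=u^{2/3}\le u/2$, yields
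\begin{equation}
\label{3.10}
\dot c_j(\tau)=\frac1a\int_0^ads\,G_s\dot c_j(\tau-s)
+\int_0^ads\left(1-\frac sa\right)G_s\dot\Sigma(\tau-s).
\end{equation}

The operator $G_s$ is the average of $(1+{\cal D}/j)^M$ over a Poisson variable $M$ of mean $js$. Each of these powers is positive and does not increase $w$. Differentiating the Poisson weights shows that $|f|\le w$ implies
\[
|\partial_sG_sf|\le w\,\langle|M-js|\rangle/s\le w\sqrt{j/s}.
\]
After an integration by parts, the first term of Eq.~(\ref{3.10}) is thus at most $Cu^{-1/2}a^{-1/2}w$.

In $\dot\Sigma$ we use the induction hypothesis for the merged sets without added points, and the weaker estimate for all other sets. This gives
\[
|\dot\Sigma|\le Cu^{-3/2}w+C\epsilon u^{-5/6}\sum_i\delta_{k_i,1}V_i .
\]
By Eq.~(\ref{3.6}), the second term of Eq.~(\ref{3.10}) is at most $C(au^{-3/2}+u^{-5/6})w$. With our choice of $a$, Eq.~(\ref{3.4}) follows.

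\section{Closed equation for the density}
\label{s4}

Introduce the functions
\begin{equation}
\label{4.1}
S(s)=S_s(1)=e^{-2s}[I_0(2s)+I_1(2s)],\qquad h(s)=-\frac{dS}{ds}=\frac{e^{-2s}I_1(2s)}{s},
\end{equation}
where $I_l$ are modified Bessel functions. The function $S$ decreases strictly from one to zero, so $h$ is a probability density. The result of this section is that, for any fixed $A$, any program with $\alpha\le\epsilon$, and $1\le\tau\le A/\epsilon$,
\begin{equation}
\label{4.2}
n=(\pi\tau)^{-1/2}\left[1+O(\tau^{-1/4})\right],\qquad \mu_2=n\left[1+O(\tau^{-1})\right],
\end{equation}
\begin{equation}
\label{4.3}
\frac{d\rho}{d\tau}=(1-\rho)\left[\frac1{2\tau}-\alpha(\tau)+\int_0^\tau ds\,h(s)\,\alpha(\tau-s)+O(\tau^{-5/4})\right].
\end{equation}
The first term in Eq.~(\ref{4.3}) describes the coalescence of unrelated holes and the second describes splitting. The integral describes the recombination of pairs created by earlier splittings.

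Put $F^i_s(k)=(-\partial_s)^iS_s(k)$. These functions vanish at $k=0$ and obey $\partial_sF^i_s=\Delta F^i_s$. Also, $F^0_0={\bf 1}_{k\ge1}$ and $F^1_0=\delta_{k,1}$. With $\omega=2(1-\cos\theta)$, the reflection principle gives
\begin{equation}
\label{4.4}
\nabla F^i_s(k)\equiv F^i_s(k+1)-F^i_s(k)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\omega^ie^{-s\omega}[\cos k\theta+\cos(k+1)\theta].
\end{equation}
Laplace's method shows that $F^i_s(1)=[1+O(1/s)](-\partial_s)^i(\pi s)^{-1/2}$. Repeated integration by parts in $\theta$ gives, for any fixed $l$,
\begin{equation}
\label{4.5}
|\nabla F^i_s(k)|\le C_l(1+s)^{-i-1/2}\big(1+k/\sqrt{1+s}\,\big)^{-l}.
\end{equation}
For $\psi^i_s(k)=F^i_s(k)-kF^i_s(1)$, the inequality $1-\cos x\le x^2/2$ gives
\begin{equation}
\label{4.6}
|\nabla\psi^i_s(k)|\le C(1+s)^{-i-1/2}\min[1,k^2/(1+s)].
\end{equation}
Using $F^i$ as a time-dependent test function in Eq.~(\ref{2.6}), we obtain for $0\le a\le\tau$
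\begin{equation}
\label{4.7}
\sum_kF^i_0(k)p_k(\tau)=\sum_kF^i_a(k)p_k(\tau-a)+\int_0^ads\,J_{\tau-s}[F^i_s].
\end{equation}
The left-hand side is $n$ for $i=0$ and $\mu_1$ for $i=1$.

Let $v_k=q_k+\epsilon p_k$. By Eq.~(\ref{2.7}), $|R_\tau[\phi]|$ is at most $C\sum_kv_k\max_{|l-k|\le2}|\nabla\phi(l)|$. Now $p_k$ is bounded by a two-point correlation and $q_k$ by two three-point correlations. Equations (\ref{2.4}) and (\ref{3.3}) then imply
\begin{equation}
\label{4.8}
v_k\le\frac{Cmk}{u^2},\qquad \sum_kv_k\le\frac{Cm}u,\qquad n-\mu_2\le\frac{Cm}u,\qquad |\dot n|\le\frac{Cm}{u}.
\end{equation}
Together with Eq.~(\ref{4.5}), this gives at all times
\begin{equation}
\label{4.9}
|R_\tau[F^i_s]|\le\frac{Cm}{u}\,(1+s)^{-i-1/2}\min\left(1,\frac{1+s}u\right).
\end{equation}

In the rest of this section $\tau\le A/\epsilon$. Then $u$ is comparable to $1+\tau$, $m\le C(1+\tau)^{-1/2}$ and $\epsilon\le A/\tau$. We first check that
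\begin{equation}
\label{4.10}
\sum_kk^2p_k\le C(1+\tau)^{1/2}.
\end{equation}
Take $\phi(k)=k^2$ up to some size, continued along its tangent beyond it, and let $X=\sum\phi p_k$. Then $\Delta\phi\le2$ and $\phi(k+2)-\phi(k)\le4\sqrt{\phi(k)}+4$. The last two sums in Eq.~(\ref{2.7}) are nonpositive, and the Cauchy-Schwarz inequality gives $\sum q_k\sqrt{\phi(k)}\le2\sqrt{p_1X}$. Thus
\[
\dot X\le C(1+\tau)^{-1/2}+C(1+\tau)^{-3/4}X^{1/2}.
\]
Integrating and removing the cutoff proves Eq.~(\ref{4.10}).

Now set $a=\tau$ in Eq.~(\ref{4.7}). The contribution of the initial state and of the first half of the history is
\begin{equation}
\label{4.11}
\Pi_i=\sum_kF^i_\tau(k)p_k(0)+\int_0^{\tau/2}d\tau'\,J_{\tau'}[F^i_{\tau-\tau'}].
\end{equation}
We split $F^i_s(k)$ into $kF^i_s(1)$ and $\psi^i_s(k)$. By Eqs.~(\ref{2.5}) and (\ref{2.8}), and an integration by parts, the linear part contributes
\[
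F^i_\tau(1)-n(\tau/2)F^i_{\tau/2}(1)+\int_0^{\tau/2}d\tau'\,n(\tau')F^{i+1}_{\tau-\tau'}(1)
=F^i_\tau(1)+O(\tau^{-i-1}).
\]
The initial term with $\psi^i$ is $O(\tau^{-i-1})$, by Eqs.~(\ref{2.5}) and (\ref{4.6}). Since $\psi^i_s(1)=0$, only $R$ enters the remaining integral. By Eqs.~(\ref{4.6}), (\ref{4.8}) and (\ref{4.10}), it is at most
\[
C\tau^{-i-1/2}\int_0^{\tau/2}d\tau'\,\min\left[(1+\tau')^{-3/2},\frac{(1+\tau')^{1/2}}\tau\right]\le C\tau^{-i-3/4}.
\]
We conclude that
\begin{equation}
\label{4.12}
\Pi_i=F^i_\tau(1)+O(\tau^{-i-3/4}),\qquad i=0,1,2 .
\end{equation}

It remains to add the recent history, $s\le\tau/2$. For $i=0$ the integrand in Eq.~(\ref{4.7}) is at most $C\tau^{-3/2}(1+s)^{-1/2}$, so that $n=S(\tau)+O(\tau^{-3/4})$. With Eq.~(\ref{4.8}), this proves Eq.~(\ref{4.2}). For $i=1$ the integral of $R$ is $O(\tau^{-2})$, by Eq.~(\ref{4.9}). In the splitting term we use $\mu_2(\tau-s)=n(\tau)+O[(1+s)\tau^{-3/2}]$ and $h(s)\le C(1+s)^{-3/2}$. Replacing $\mu_2$ by $n(\tau)$ and extending the integral up to $\tau$ then costs $O(\tau^{-2})$. Hence
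\begin{equation}
\label{4.13}
\mu_1=h(\tau)+n(\tau)\int_0^\tau ds\,h(s)\alpha(\tau-s)+O(\tau^{-7/4}).
\end{equation}
As $h(\tau)=n/(2\tau)+O(\tau^{-7/4})$, substitution in Eq.~(\ref{2.2}) proves Eq.~(\ref{4.3}).

\section{Response to vibration intensity jumps of finite size}
\label{s5}

The main result can now be stated precisely. {\em Fix $b\ge1$ and an initial state satisfying Eq.~(\ref{2.5}). There is an $\epsilon_0>0$ such that, whenever $0<\alpha'\le\epsilon_0$ and $0<\alpha\le b\alpha'$, the function $\Lambda(t)$ computed at constant intensity $\alpha$ has exactly one zero $t_c$ in $[0,\infty)$. This zero is simple and obeys Eq.~(\ref{1.1}). The response is normal for all $t_w<t_c$ and anomalous for all $t_w>t_c$.}

We take $\epsilon=b\alpha'$ and $A=3b$, and first locate the zeros with $\tau\le3/\alpha'$. At constant intensity, the last two terms written explicitly in Eq.~(\ref{4.3}) add up to $-\alpha S(\tau)=O(\tau^{-3/2})$. Since $\Lambda=-\dot n-\alpha'\mu_2$,
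\begin{equation}
\label{5.1}
\frac\Lambda n=\frac1{2\tau}-\alpha'+O(\tau^{-5/4}).
\end{equation}
This is positive for $\tau_0\le\tau\le1/(8\alpha')$ if $\tau_0$ is a large enough constant. A given pattern $101$ is destroyed at a rate less than $3$. So for $\tau\le\tau_0$ we have $\mu_1\ge p_1(0)e^{-3\tau_0}$, and $\Lambda>0$ for small $\epsilon$. For $\tau\ge1/(8\alpha')$, the error in Eq.~(\ref{5.1}) is $O(\epsilon^{5/4})$. Therefore $\Lambda$ is positive before the window
\begin{equation}
\label{5.2}
|2\alpha'\tau-1|\le C\epsilon^{1/4},
\end{equation}
and negative from the end of the window up to $\tau=3/\alpha'$.

Next we exclude a return to normal response at any later time. Suppose that $\tau_*$ is the first zero of $\Lambda$ beyond $3/\alpha'$, and put $a=1/\alpha'$. On $[a,\tau_*]$ we have $\Lambda\le0$, so $-\dot n\le\alpha'n$ and
\begin{equation}
\label{5.3}
n(\tau')\le n(\tau)\,e^{\alpha'(\tau-\tau')},\qquad a\le\tau'\le\tau\le\tau_* .
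\end{equation}
On this interval $1/u=\epsilon\ge\alpha'$. Also $m(a)\le Cn(a)$, by Eqs.~(\ref{3.3}) and (\ref{4.2}). The definition of $m$ then gives $m\le Cn$ throughout the interval.

We apply Eq.~(\ref{4.7}) at $\tau_*$, with $i=1$ and the above $a$. The kernel satisfies
\begin{equation}
\label{5.4}
F^1_a(k)=\frac2\pi\int_0^\pi d\theta\,\sin k\theta\,\sin\theta\,e^{-a\omega}\le\frac1{\pi a},
\end{equation}
as is seen on replacing $\sin k\theta$ by one. By Eq.~(\ref{5.3}), the first term in Eq.~(\ref{4.7}) is at most $(e/\pi)\alpha'n(\tau_*)$. The splitting term is at most
\[
\alpha n(\tau_*)\int_0^ads\,h(s)e^{\alpha's}\le\alpha n(\tau_*)(1+C\epsilon^{1/2}).
\]
The integral of $R$ is at most $C\epsilon^{3/2}n(\tau_*)$, by Eq.~(\ref{4.9}). Finally, $\mu_2\ge(1-C\epsilon)n$ by Eq.~(\ref{4.8}). Altogether,
\begin{equation}
\label{5.5}
\frac{\Lambda(\tau_*)}{n(\tau_*)}\le-\left(1-\frac e\pi\right)\alpha'+C\epsilon^{3/2}.
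\end{equation}
This is negative for small $\epsilon$ because $e<\pi$, a contradiction.

It remains to show that $\dot\Lambda<0$ in the window (\ref{5.2}). The quantities $p_1$, $p_2$ and $q_1/2$ are themselves correlations. Equations (\ref{2.4}) and (\ref{3.4}) thus give $\dot\mu_2=\dot n+O(\tau^{-11/6})$. By Eqs.~(\ref{4.2}) and (\ref{4.3}),
\begin{equation}
\label{5.6}
\dot\mu_2=-h(\tau)+O(\tau^{-7/4}),\qquad 1\le\tau\le A/\epsilon .
\end{equation}

We also need the derivatives of the other $p_k$ and $q_k$. Each of them differs from one or two correlations by the probabilities of events in which the $k$ sites of the cluster contain an additional hole. Such an event depends on at most $k+4$ consecutive sites and requires at least $j$ holes, with $j=3$ for $p_k$ and $j=4$ for $q_k$. Only $O(k)$ transitions can affect it. Such a transition requires $j$ holes in the interval enlarged by four sites on each side, or $j-1$ holes if it is a splitting. By Eq.~(\ref{3.3}), this interval holds at least $j$ holes with probability at most $Ck^{2j-1}\tau^{1/2-j}$. Since $\epsilon\le A/\tau$, the probability of the event has a derivative $O(k^{2j}\tau^{1/2-j})$. Adding the bound (\ref{3.4}) for the correlations,
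\begin{equation}
\label{5.7}
|\dot q_k|+\epsilon|\dot p_k|\le Ck^8\tau^{-17/6}.
\end{equation}

We now differentiate Eq.~(\ref{4.7}) with $i=1$ and $a=\tau$. In the integral, the derivative may act on $J$ for $s$ below any chosen value and on the kernel above it, at the cost of a boundary term. We choose this value to be $\tau/2$ for the term $\alpha\mu_2\phi(1)$, and a constant $T$ with $1\le T<\tau/2$ for $R$. The result is
\begin{align}
\dot\mu_1={}&-\Pi_2+\alpha\mu_2(\tau/2)h(\tau/2)+\alpha\int_0^{\tau/2}ds\,h(s)\dot\mu_2(\tau-s)\nonumber\\
&-\int_T^{\tau/2}ds\,R_{\tau-s}[F^2_s]+R_{\tau-T}[F^1_T]+\int_0^Tds\,\dot R_{\tau-s}[F^1_s].
\label{5.8}
\end{align}
By Eq.~(\ref{4.12}), the first term is $-3h(\tau)/(2\tau)+O(\tau^{-11/4})$. The second is $O(\tau^{-3})$. The third is $-\alpha h(\tau)+O(\tau^{-11/4})$, by Eq.~(\ref{5.6}) and $h(\tau-s)=h(\tau)[1+O(s/\tau)]$. The fourth and fifth are $O(\tau^{-5/2}T^{-1/2})$, by Eq.~(\ref{4.9}). The last is at most $C_T\tau^{-17/6}$, by Eqs.~(\ref{4.5}) and (\ref{5.7}), with $C_T$ depending also on $T$. Consequently,
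\begin{equation}
\label{5.9}
\dot\Lambda=h(\tau)\left[\alpha'-\frac3{2\tau}\right]
+\tau^{-5/2}\,O\left(\tau^{-1/4}+T^{-1/2}+C_T\tau^{-1/3}\right).
\end{equation}
In the window $\alpha'\le1/\tau$, so the first term is at most $-h(\tau)/(2\tau)$, which is of order $\tau^{-5/2}$. Choosing first $T$ large and then $\epsilon$ small gives $\dot\Lambda<0$. The zero is therefore unique and simple, and Eq.~(\ref{5.2}) with $\tau=\alpha t$ is Eq.~(\ref{1.1}).

\section{Duration of the anomalous response}
\label{s6}

Equation (\ref{4.3}) also describes what happens after the jump. Let $\epsilon=\max(\alpha,\alpha')$ be small, and suppose that $\alpha'/\alpha$ and $z=2\alpha\alpha't_w$ both lie in $[1/b,b]$. To leading order, $z=t_w/t_c$. Write $\sigma=\alpha'(t-t_w)$ and $n_w=n(t_w)$, and consider delays $0\le t-t_w\le\epsilon^{-7/4}$.

For a step in the intensity, the memory terms are
\[
\alpha(\tau)-\int_0^\tau ds\,h(s)\alpha(\tau-s)=(\alpha'-\alpha)S(\sigma)+\alpha S(\tau).
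\]
Over these delays, in both the perturbed and the unperturbed system, $n=n_w[1+O(\epsilon^{1/4})]$ and $1/(2\tau)=\alpha'/z+O(\epsilon^{5/4})$. Subtracting the two compaction rates at the same number of taps, we find
\begin{equation}
\label{6.1}
\Delta r(t)=\alpha'(\alpha'-\alpha)\,n_w\left[\frac1z-S(\sigma)\right]+O(\epsilon^{11/4}).
\end{equation}
For fixed $\alpha'/\alpha\ne1$, the prefactor is of order $\epsilon^{5/2}$ and dominates the error as $\epsilon\to0$.

If $z<1$, the response is normal over the whole range of delays. If $z>1$, it is anomalous at first and then becomes normal. All its sign changes in this range occur at $\sigma=\sigma_*+O(\epsilon^{1/4})$, where $\sigma_*$ is the unique solution of
\begin{equation}
\label{6.2}
e^{-2\sigma_*}[I_0(2\sigma_*)+I_1(2\sigma_*)]=\frac1z .
\end{equation}
The anomaly thus lasts about $\sigma_*/\alpha'$ taps, with $\sigma_*\simeq z^2/\pi$ for large $z$. This is a fraction $O(\epsilon)$ of the waiting time, which makes precise the sense in which the memory is short. Integration of Eq.~(\ref{6.1}) gives the shape of the transient in the density,
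\begin{equation}
\label{6.3}
\Delta\rho(t)=(\alpha'-\alpha)\,n_w\left[\frac\sigma z-\int_0^\sigma ds\,S(s)\right]+O(\epsilon^{7/4}\sigma).
\end{equation}

\section{Discussion}
\label{s7}

For weak tapping, the critical time predicted in Ref.~\cite{BP01} has been shown to be unique and has been calculated. It has a simple interpretation. Stronger taps accelerate the coalescence of unrelated holes, whose rate per hole is $1/(2\tau)$. They also create new pairs, and these have not yet had time to recombine. The second effect wins once $1/(2\tau)<\alpha'$. To leading order, $t_c$ is symmetric in the two intensities and independent of the initial packing.

The simulations reported in Ref.~\cite{BP01} used $\alpha=0.15$ and gave $19\le t_c\le20$ in linear response. The leading term of Eq.~(\ref{1.1}) is $22.2$. For $t_w=50$, the same authors found no jump in the rate at $\alpha'\simeq0.05$, while Eq.~(\ref{1.1}) gives $1/(2\alpha t_w)\simeq0.067$. Since $\alpha=0.15$ is not very small, this comparison is only indicative.

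The crossover occurs far from the steady state. In linear response, $n(t_c)\simeq(2\alpha/\pi)^{1/2}$, whereas the steady hole density is approximately $\alpha$. The mean field approximation of Ref.~\cite{BP01} places the crossover where the density equals the steady value for intensity $2\alpha$, that is, at $n\simeq2\alpha$. By Eq.~(\ref{4.2}), this has not happened at any fixed multiple of $t_c$ when $\alpha$ is small. The mean field time therefore exceeds the true one by a factor that diverges as $\alpha\to0$.

The result does not rely on the particular dependence of the rates on the intensity. In the notation of Ref.~\cite{BP01}, replace $\alpha$ and $\alpha^2$ in Eq.~(\ref{2.1}) by $f_1(\Gamma)$ and $f_1(\Gamma)g(\Gamma)$, with $f_1$ and $g$ strictly increasing. For a jump from $\Gamma$ to $\Gamma'$, the type of response is set by the sign of $\mu_1-[g(\Gamma)+\kappa]\mu_2$, where
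\[
\kappa=f_1(\Gamma')\,\frac{g(\Gamma')-g(\Gamma)}{f_1(\Gamma')-f_1(\Gamma)} .
\]
Section \ref{s5} applies with $g(\Gamma)$ and $\kappa$ in place of $\alpha$ and $\alpha'$. If $\kappa$ is small and $g(\Gamma)\le b\kappa$, there is again a unique critical time,
\begin{equation}
\label{7.1}
t_c=\frac{1/f_1(\Gamma)-1/f_1(\Gamma')}{2[g(\Gamma')-g(\Gamma)]}\left[1+O(\kappa^{1/4})\right].
\end{equation}

Several ingredients come from earlier work. The $\tau^{-1/2}$ decay and the diffusion equation for the gaps are classical for coalescing walks \cite{BG80,bA90}. Controlling reaction rates and correlations by probabilities of non-collision is the approach of Refs.~\cite{vK00,Mu06,Lu18}. Section \ref{s3} adapts that idea to a process with splitting, working directly with the hierarchy, and extends it to time derivatives. The picture of fast reversible modes superposed on slow compaction was proposed in Ref.~\cite{Jo00}. Freshly split pairs play that role here.

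The closest analytical results on the response concern the Fredrickson-Andersen chain \cite{Ma06,Ma07}, in which heating during aging lowers the density of defects. That is the counterpart of the term $1/(2\tau)$ in Eq.~(\ref{4.3}). Those calculations replace the dynamics by a solvable coalescence process and apply before splitting sets in. The critical time lies just where splitting can no longer be neglected.

Finally, the limits of the analysis should be noted. We have not computed $\epsilon_0$, the exponent $1/4$ is not claimed to be optimal, and uniqueness for strong tapping remains open. The sign of the instantaneous response has been determined for all waiting times, but Eq.~(\ref{4.3}) has been proved only for $\tau=O(1/\epsilon)$ and does not describe the final approach to the steady state. The exponents are those of a one-dimensional model and need not apply to real packings. Equation (\ref{6.2}) does suggest an experimental test, namely whether the duration of the anomaly grows with the waiting time and shrinks to zero at $t_c$.

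\begin{thebibliography}{99}
\bibitem{Kn95} J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger, and S. R. Nagel, Phys. Rev. E {\bf 51}, 3957 (1995).
\bibitem{No98} E. R. Nowak, J. B. Knight, E. Ben-Naim, H. M. Jaeger, and S. R. Nagel, Phys. Rev. E {\bf 57}, 1971 (1998).
\bibitem{Jo00} C. Josserand, A. Tkachenko, D. M. Mueth, and H. M. Jaeger, Phys. Rev. Lett. {\bf 85}, 3632 (2000).
\bibitem{Ni99} M. Nicodemi, Phys. Rev. Lett. {\bf 82}, 3734 (1999).
\bibitem{He00} D. A. Head, Phys. Rev. E {\bf 62}, 2439 (2000).
\bibitem{Ba01} A. Barrat and V. Loreto, Europhys. Lett. {\bf 53}, 297 (2001).
\bibitem{Ta01} J. Talbot, G. Tarjus, and P. Viot, Eur. Phys. J. E {\bf 5}, 445 (2001).
\bibitem{BP01} J. J. Brey and A. Prados, Phys. Rev. E {\bf 63}, 061301 (2001); cond-mat/0101218.
\bibitem{BP02} J. J. Brey and A. Prados, {\em Memory effects in vibrated granular systems}, cond-mat/0108513.
\bibitem{BPS99} J. J. Brey, A. Prados, and B. S\'anchez-Rey, Phys. Rev. E {\bf 60}, 5685 (1999).
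\bibitem{BPS00} J. J. Brey, A. Prados, and B. S\'anchez-Rey, Physica A {\bf 275}, 310 (2000).
\bibitem{bA90} D. ben-Avraham, M. A. Burschka, and C. R. Doering, J. Stat. Phys. {\bf 60}, 695 (1990).
\bibitem{Li85} T. M. Liggett, {\em Interacting Particle Systems} (Springer, New York, 1985), Chap. I.
\bibitem{BG80} M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete {\bf 53}, 183 (1980).
\bibitem{vK00} J. van den Berg and H. Kesten, Ann. Probab. {\bf 28}, 303 (2000).
\bibitem{Mu06} R. Munasinghe, R. Rajesh, R. Tribe, and O. Zaboronski, Commun. Math. Phys. {\bf 268}, 717 (2006).
\bibitem{Lu18} J. Lukins, R. Tribe, and O. Zaboronski, {\em Multi-point correlations for two dimensional coalescing random walks}, arXiv:1707.06250.
\bibitem{Ma06} P. Mayer, S. L\'eonard, L. Berthier, J. P. Garrahan, and P. Sollich, Phys. Rev. Lett. {\bf 96}, 030602 (2006).
\bibitem{Ma07} P. Mayer and P. Sollich, J. Phys. A {\bf 40}, 5823 (2007).
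\end{thebibliography}

\end{document}
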